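\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}

\title{Pentagons and triple codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a triangle-free graph $G$ of maximum degree $\Delta$ has at most
$0.02009\,|G|\,\Delta^4$ pentagons. The previous constant, $0.02073$, was
obtained with local flag algebras by Davey, Hurley, de Joannis de Verclos, Kang
and Volec, who conjectured that $0.0192$ is optimal. Our proof needs no
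computer and rests on an inequality modelled on the Krein condition for strongly
regular graphs. We also confirm the conjecture when $\Delta\le 8$, and when the
balls of radius two have at most $16\Delta/5$ vertices on average.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We prove an inequality for the common neighbourhoods of triples of vertices in a
triangle-free graph, and use it to count pentagons. For a triangle-free strongly
regular graph, the parameters determine the variance of the number of common
neighbours of an independent triple. Its non-negativity amounts to a Krein
condition; see Cameron, Goethals and Seidel~\cite{CGS} and Biggs~\cite{Biggs}.
Razborov~\cite{Razborov} carried that condition over to dense regular
triangle-free graphs, by counting arguments, in order to bound their minimum
codegree. The idea of using it beyond strong regularity is thus his. The version
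developed here is normalised by the maximum degree and makes no assumption on
density or codegrees.

Write $P(G)$ for the number of pentagons (copies of $C_5$) in a triangle-free
graph $G$, and $|G|$ and $\Delta(G)$ for its order and maximum degree.
Erd\H{o}s's conjecture~\cite{Erdos} that $P(G)\le(|G|/5)^5$ was proved by
Grzesik~\cite{Grzesik} and by Hatami, Hladk\'y, Kr\'al', Norine and
Razborov~\cite{HHKNR}. Davey, Hurley, de Joannis de Verclos, Kang and
Volec~\cite{DHJKV} posed a bounded-degree version.

\begin{conjecture}[{\cite[Conjecture 1.3]{DHJKV}}]
\label{conj:pentagon}
Every triangle-free graph $G$ satisfies
$P(G)\le\frac{12}{625}\,|G|\,\Delta(G)^4$.
\end{conjecture}

The constant $12/625=0.0192$ is attained by the Clebsch graph
$\Cl=\mathrm{SRG}(16,5,0,2)$, which has $192$ pentagons, and by its balanced
blowups. The upper bound proved in~\cite{DHJKV}, and the best we know of, is
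$0.02073$. It comes from a semidefinite certificate on $9295$ flags. Our main
result removes about two fifths of the gap.

\begin{theorem}[general pentagon bound]
\label{thm:main}
Every triangle-free graph $G$ satisfies
\[
P(G)\le 0.02009\cdot|G|\,\Delta(G)^4 .
\]
\end{theorem}

We do not prove Conjecture~\ref{conj:pentagon} in general, and
Section~\ref{sec:plateau} indicates what stands in the way. We do prove it in two
ranges. For the first, let $B(G)$ be the average, over the vertices $v$, of the
number of vertices at distance at most two from $v$.

\begin{theorem}[small balls]
\label{thm:balls}
Every triangle-free graph $G$ of maximum degree $\Delta\ge1$ satisfies
\[
P(G)\le\frac{|G|\,\Delta^3\,\bigl(8\Delta+5B(G)\bigr)}{1250},
\]
with equality exactly when every component is a balanced blowup of $\Cl$ of
degree $\Delta$. In particular, Conjecture~\ref{conj:pentagon} holds whenever
$B(G)\le16\Delta/5$.
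\end{theorem}

The special case $|G|\le16\Delta/5$ of the last assertion is not new. It follows
from a recent computer-assisted theorem of Xu~\cite{Xu}, that a graph with $m$
edges has at most $192(m/40)^{5/2}$ induced pentagons. Through
$m\le|G|\Delta/2$, that theorem bounds $P(G)/(|G|\Delta^4)$ by a quantity which
grows with $|G|/\Delta$. Theorem~\ref{thm:balls} puts no restriction on the
order.

The second range is that of small degree, where the conjecture was known for
$\Delta(G)\le5$ \cite[Theorems 1.5 and 1.6]{DHJKV}.

\begin{theorem}[maximum degree at most eight]
\label{thm:small}
If $G$ is triangle-free and $\Delta(G)$ equals $6$, $7$ or $8$, then $P(G)/|G|$
is at most $24.75$, $45.99$ or $78.4$, respectively. Consequently
Conjecture~\ref{conj:pentagon} holds for $\Delta(G)\le8$.
\end{theorem}

The proofs go as follows. The pentagons through a vertex can be counted from its
codegrees, and the count is largest when these are all close to $\Delta/2$. To
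exclude such behaviour we compare the codegree of a triple with a quadratic
expression in its three pair codegrees. The sum of the squares of this expression
is estimated once from a vertex of the triple and once from a common neighbour.
Triples of near-twins give an additional gain, which makes the resulting
inequality tight on $\Cl$. Theorems~\ref{thm:main} and~\ref{thm:balls} then
reduce to inequalities in one variable. Theorem~\ref{thm:small} comes from a
second count of triples, which uses the fact that codegrees are integers.

\paragraph{Note on verification.}
No proof below relies on a computer, and none has been formalised. Decimals
occurring in identities are exact.

\paragraph{Organisation.}
Section~\ref{sec:notation} sets up the notation and Section~\ref{sec:krein}
proves the Krein-type inequality. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:main} and Theorem~\ref{thm:balls} in Section~\ref{sec:clebsch}.
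Appendix~\ref{app:small} contains the proof of Theorem~\ref{thm:small}.

\section{Codegrees around a vertex}
\label{sec:notation}

From now on $G$ is triangle-free with maximum degree $\Delta\ge1$. Each vertex
has weight $1/\Delta$, and we write $\int_x f(x):=\Delta^{-1}\sum_x f(x)$. The
symbol $\int_{x\sim a}$ restricts the sum to $N(a)$. Put
\[
\delta_x:=\frac{\deg(x)}{\Delta},\qquad
k(x,y):=\frac{|N(x)\cap N(y)|}{\Delta},\qquad
t(x,y,z):=\frac{|N(x)\cap N(y)\cap N(z)|}{\Delta}.
\]
Tuples are ordered and may have repeated entries. We write $u_+:=\max\{u,0\}$.

Most quantities depend on a \emph{root} $v$, which we omit from the notation, and
$\E$ denotes the average over all roots. Let $k_x:=k(v,x)$ and
$F:=V(G)\setminus N(v)$, so that $v\in F$. As $G$ is triangle-free, $k_x=0$
outside $F$, and $k_x+k_y\le1$ on every edge $xy$. For a function $h$ of two real
variables $r,s$, set
\[
\langle h(r,s)\rangle:=\Delta^{-2}\sum_{x,y\in F,\ x\sim y}h(k_x,k_y).
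\]
This is unchanged when $r$ and $s$ are exchanged. The neighbours of $x\in F$
inside $F$ have weight $\delta_x-k_x$. Hence, for any $f$,
\begin{equation}
\label{eq:marginals}
\langle f(r)\rangle=\int_{x\in F}(\delta_x-k_x)f(k_x),
\qquad\text{and also}\qquad
\int_{a\sim v}\int_{x\sim a}f(k_x)=\int_x k_xf(k_x).
\end{equation}

With $\psi(r):=(6r-5)_+$, define
\[
\ell:=\int_xk_x^2,\qquad q:=\int_xk_x^3,\qquad \sigma:=\int_x\psi(k_x),\qquad
R:=\langle rs\rangle,\qquad S:=\tfrac12\langle(r-s)^2\rangle .
\]
Thus $R+S=\langle r^2\rangle$, and $\sigma$ measures the near-twins of $v$. For
$a\in N(v)$ let
\[
\ell_a:=\int_{x\sim a}k_x=\int_{a'\sim v}k(a,a'),
\qquad q_a:=\int_{x\sim a}k_x^2 .
\]
Both expressions for $\ell_a$ count walks of length three from $v$ to $a$.
By~\eqref{eq:marginals}, $\int_{a\sim v}\ell_a=\ell$ and $\int_{a\sim v}q_a=q$.

The next two lemmas are essentially Lemmas~7.3 and~4.2 of~\cite{DHJKV}.

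\begin{lemma}[pentagon count]
\label{lem:count}
The root lies on $\Delta^4R/2$ pentagons. Hence
$\E R=10P(G)/(|G|\Delta^4)$.
\end{lemma}

\begin{proof}
In a triangle-free graph every closed walk of length five traverses a pentagon.
An ordered edge $xy$ is the middle edge of $\Delta^2k_xk_y$ such walks from $v$,
and each pentagon through $v$ gives two walks.
\end{proof}

\begin{lemma}[regularisation]
\label{lem:regular}
There is a $\Delta$-regular triangle-free graph $G'$ with
$P(G')/|G'|\ge P(G)/|G|$.
\end{lemma}

\begin{proof}
Take two copies of $G$ and join each vertex of degree less than $\Delta$ to its
copy. This creates no triangle and does not decrease the number of pentagons per
vertex. Repeat until the graph is regular.
\end{proof}

\section{A Krein-type inequality}
\label{sec:krein}

The expression with which we compare $t$ is
\[
g(x,y,z):=k(x,y)k(x,z)+k(x,y)k(y,z)+k(x,z)k(y,z).
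\]
In a balanced blowup of $\Cl$ we have $g=\frac{12}{5}t$ on every independent
triple, except that $g=3$ and $t=1$ on a triple of twins. We estimate
\[
Z:=\frac1{|G|\,\Delta^2}\sum_{(x,y,z):\ t(x,y,z)>0}g(x,y,z)^2
\]
from both sides.

\subsection{Counting from a vertex of the triple}

Let $J(r,s):=3r^3(1-s)+3s^3(1-r)-3r^2s^2$.

\begin{lemma}
\label{lem:upper}
$Z\le\E\bigl[\,3\ell^2+6\int_{a\sim v}\ell_aq_a+\langle J\rangle\,\bigr]$.
\end{lemma}

\begin{proof}
Expanding $g^2$ and using symmetry, the normalised sum of $g^2$ over all triples
is
\[
\E\Bigl[3\ell^2+6\int_x\int_yk_x^2\,k_y\,k(x,y)\Bigr].
\]
A triple that spans an edge has $t=0$. If $x\sim y$, then $g(v,x,y)=k_xk_y$,
which vanishes when the triple spans a second edge. So these triples contribute
$3\,\E\langle r^2s^2\rangle$, and this amount may be subtracted. Next,
\[
\int_x\int_yk_x^2\,k_y\,k(x,y)
=\int_z\Bigl(\int_{x\sim z}k_x^2\Bigr)\Bigl(\int_{y\sim z}k_y\Bigr).
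\]
The vertices $z\in N(v)$ contribute $\int_{a\sim v}\ell_aq_a$. For $z\in F$ only
the neighbours in $F$ matter, and they have weight at most $1-k_z$. By
Chebyshev's sum inequality the product is then at most
$(1-k_z)\int_{x\sim z}k_x^3$. These vertices therefore contribute at most
$\langle(1-r)s^3\rangle$. Finally,
$6\langle(1-r)s^3\rangle-3\langle r^2s^2\rangle=\langle J\rangle$.
\end{proof}

\subsection{Counting from a common neighbour}

\begin{lemma}[near-twins]
\label{lem:twins}
If $k_x,k_y>5/6$, then $t(v,x,y)>0$ and
\[
g(v,x,y)-\tfrac{12}5\,t(v,x,y)\ge\tfrac35\sqrt{\psi(k_x)\psi(k_y)} .
\]
\end{lemma}

\begin{proof}
Write $k_x=m+\eta$ and $k_y=m-\eta$, where we may assume $\eta\ge0$. We have
$0<k_x+k_y-1\le t\le k_y$ and $k(x,y)\ge t$. Therefore
\begin{align*}
g-\tfrac{12}5t
&\ge k_xk_y-\bigl(\tfrac{12}5-k_x-k_y\bigr)t
\ge k_y\bigl(2k_x+k_y-\tfrac{12}5\bigr)\\
&=3m^2-\tfrac{12}5m+\eta\bigl(\tfrac{12}5-2m-\eta\bigr)
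\ge3m^2-\tfrac{12}5m
=\tfrac35(6m-5)+3(1-m)^2 .
\end{align*}
It remains to note that $6m-5$ is the arithmetic mean of $\psi(k_x)$ and
$\psi(k_y)$.
\end{proof}

\begin{theorem}[Krein-type inequality]
\label{thm:krein}
Choose a number $\theta=\theta(v)\le12/5$ for each root $v$. Then
\[
\E\Bigl[\,3\ell^2+\theta^2q+6\int_{a\sim v}\bigl(\ell_aq_a-\theta\ell_a^2\bigr)
+\langle J\rangle-\tfrac9{25}\sigma^2\Bigr]\ge0 .
\]
\end{theorem}

\begin{proof}
A triple has $t\Delta$ common neighbours. Sharing its contribution equally among
them gives
\begin{equation}
\label{eq:stars}
Z=\E\int_{a\sim v}\int_{a'\sim v}\int_{a''\sim v}
\frac{g(a,a',a'')^2}{t(a,a',a'')} .
\end{equation}
As $\theta\le12/5$,
\[
\frac{g^2}{t}=2\theta g-\theta^2t+\frac{(g-\theta t)^2}{t}
\ge2\theta g-\theta^2t+\frac{(g-\frac{12}5t)_+^2}{t}.
\]
Over the triples in $N(v)$, the function $g$ integrates to
$3\int_{a\sim v}\ell_a^2$ and $t$ integrates to $\int_xk_x^3=q$. The last term
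does not involve $\theta$, so for it we may reverse the step that led
to~\eqref{eq:stars}. Its total is the normalised sum of $(g-\frac{12}5t)_+^2$
over the triples with $t>0$. By Lemma~\ref{lem:twins} this is at least
$\frac9{25}\E\sigma^2$. Hence
\[
Z\ge\E\Bigl[6\theta\int_{a\sim v}\ell_a^2-\theta^2q+\tfrac9{25}\sigma^2\Bigr],
\]
and Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\subsection{Separating the variables}

The term $\langle J\rangle$ is controlled by the diagonal
$J_0(r):=J(r,r)=6r^3-9r^4$, at the price of a multiple of $S$.

\begin{lemma}
\label{lem:pair}
At every root the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\langle J\rangle\le\langle J_0(r)\rangle+9S$.
\item If $\alpha\ge0$ and $J_0(r)\le\alpha r+\beta r^2$ for all $r\ge0$, then
$\langle J\rangle\le\langle\alpha r+\beta r^2\rangle+(6-\beta)S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r,s\ge0$ and $u:=r+s\le1$. Part (i) follows from
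\[
J(r,s)-\tfrac12\bigl(J_0(r)+J_0(s)\bigr)
=(r-s)^2\bigl(\tfrac92u^2-3rs\bigr)\le\tfrac92(r-s)^2 .
\]
For (ii) it suffices to show that
$J(r,s)\le\frac\alpha2u+\beta rs+3(r-s)^2$. Fix $u$ and let
$\pi:=rs\in[0,u^2/4]$ vary. The left side equals $3u^3-(9u+3u^2)\pi+3\pi^2$,
which is convex in $\pi$, while the right side is affine in $\pi$. At $\pi=0$ the
inequality follows from $u^3\le u^2$, and at $\pi=u^2/4$ it is the hypothesis.
\end{proof}

\section{The general pentagon bound}
\label{sec:main}

In this section $G$ is $\Delta$-regular. Then $N(v)$ has weight $1$ and
$\int_xk_x=1$, so $\ell^2\le q\le\ell\le1$. Also $\langle r^2\rangle=\ell-q$
by~\eqref{eq:marginals}. Put
\[
D:=\langle r^2(3r-1)^2\rangle=\int_x(1-k_x)k_x^2(3k_x-1)^2 .
\]
Since $J_0(r)=r^2-r^2(3r-1)^2$, Lemma~\ref{lem:pair}(ii) applies with $\alpha=0$
and $\beta=1$. Averaging it with part (i) gives
$\langle J\rangle\le\ell-q-D/2+7S$. As $R+S=\ell-q$ and $S\ge0$, it follows that
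\begin{equation}
\label{eq:J-main}
7.0375\,R+\langle J\rangle\le8.0375\,(\ell-q)-\tfrac12D .
\end{equation}
We use the term $-\frac12D$ to express the rest of Theorem~\ref{thm:krein} in
terms of $\ell$ and $q$.

\subsection{Reduction to two moments}

\begin{lemma}
\label{lem:cov}
If $\theta\ge2$, then
$6\int_{a\sim v}(\ell_aq_a-\theta\ell_a^2)\le6\ell q-6\theta\ell^2+\frac1{10}D$.
\end{lemma}

\begin{proof}
Let $u_a:=\ell_a-\ell$ and $U:=\int_{a\sim v}u_a^2$. Then
\[
\int_{a\sim v}(\ell_aq_a-\theta\ell_a^2)
=\ell q-\theta\ell^2-\bigl(\theta-\tfrac13\bigr)U+C,
\qquad
C:=\int_{a\sim v}u_a\bigl(q_a-\tfrac13\ell_a\bigr).
\]
Since $u$ has mean zero on $N(v)$, its integral over a subset of weight $k$ is at
most $\sqrt{k(1-k)U}$ in absolute value. By this and the Cauchy--Schwarz
inequality,
\[
C=\int_xk_x\bigl(k_x-\tfrac13\bigr)\int_{a\in N(v)\cap N(x)}u_a
\le\frac{\sqrt U}{3}\int_x\sqrt{k_x}\cdot k_x|3k_x-1|\sqrt{1-k_x}
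\le\frac{\sqrt{UD}}3 .
\]
Thus $6C-6(\theta-\frac13)U\le2\sqrt{UD}-10U\le D/10$.
\end{proof}

\begin{lemma}
\label{lem:sigma}
$-\frac9{25}\sigma^2\le\frac1{225}+0.0425\,\ell-0.1225\,q+\frac25D$.
\end{lemma}

\begin{proof}
We first show that, for $0\le r\le1$,
\begin{equation}
\label{eq:psi}
\tfrac1{25}r^2(3r-1)-\tfrac2{25}\psi(r)
\le(1-r)r^2\bigl(\tfrac25(3r-1)^2+\tfrac1{400}\bigr).
\end{equation}
For $r\ge5/6$ the left side is $\frac1{25}(1-r)(10-2r-3r^2)\le\frac14(1-r)$, and
the right side is at least $\frac58(1-r)$.

For $r\le5/6$ put $z:=3r-1\le3/2$. Then~\eqref{eq:psi} follows from
\[
p(z):=2-49z+320z^2-160z^3\ge0 .
\]
If $z\le1/10$, then $p(z)\ge2-49z+304z^2$, which is positive because
$49^2<8\cdot304$. On $[1/10,3/2]$ the derivative $p'$ is concave, and it is
positive at $1/10$. So the minimum of $p$ on this interval is at an endpoint,
and $p(1/10)=0.14$ and $p(3/2)=108.5$.

Putting $r=k_x$ in~\eqref{eq:psi} and integrating over $x$ yields
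\[
\tfrac1{25}(3q-\ell)-\tfrac2{25}\sigma\le\tfrac25D+\tfrac1{400}(\ell-q).
\]
Now use $-\frac9{25}\sigma^2\le\frac1{225}-\frac2{25}\sigma$.
\end{proof}

\subsection{The choice of \texorpdfstring{$\theta$}{theta}}

\begin{lemma}
\label{lem:theta}
If $0\le\ell\le1$ and $\ell^2\le q\le\ell$, then for some $\theta\in[2,12/5]$,
\[
\Phi:=8.08\,\ell+3\ell^2-6\theta\ell^2+(\theta^2+6\ell-8.16)\,q\le1.40934 .
\]
\end{lemma}

\begin{proof}
For $\ell\le2/5$ take $\theta=12/5$. The coefficient of $q$ is $6\ell-2.4\le0$, so
$\Phi\le8.08\,\ell-13.8\,\ell^2+6\ell^3$. This cubic is concave on $[0,2/5]$. At
$\ell=0.39$ it has value $1.408134$ and derivative $0.0538$, so it is below
$1.409$ on the whole interval.

For $\ell\ge52/75$ take $\theta=2$. The coefficient of $q$ is $6\ell-4.16\ge0$, so
$\Phi\le3.92\,\ell-3\ell^2<1.29$.

For $2/5\le\ell\le52/75$ take $\theta=\sqrt{8.16-6\ell}\in[2,12/5]$. Then $q$
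drops out, and as a function of $\ell$,
\[
\Phi'=8.08+6\ell-12\ell\theta+\frac{18\ell^2}{\theta},
\qquad
\Phi''=6-12\theta+\frac{72\ell}{\theta}+\frac{54\ell^2}{\theta^3}.
\]
Since $\theta$ decreases with $\ell$, the function $\Phi''$ is increasing. At
$\ell=5/12$ we have $2.379075<\theta<2.379076$, whence
\[
\Phi<1.4093,\qquad -0.002<\Phi'<0,\qquad \Phi''<0 .
\]
So $\Phi$ is concave on $[2/5,5/12]$, and there it is at most
$1.4093+0.002/60<1.40934$. On $[5/12,52/75]$ the convex function $\Phi'$ is
negative at both ends, as $\Phi'(52/75)=-0.0736$. Hence $\Phi$ decreases on that
interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:regular} we may assume that $G$ is regular. At each root choose
$\theta$ by Lemma~\ref{lem:theta}. Add $7.0375\,\E R$ to both sides of the
inequality in Theorem~\ref{thm:krein}, and apply~\eqref{eq:J-main} and
Lemmas~\ref{lem:cov} and~\ref{lem:sigma}. The terms in $D$ cancel, since
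$-\frac12+\frac1{10}+\frac25=0$. What remains is
\[
7.0375\,\E R\le\tfrac1{225}+\E\Phi<1.41379<7.0375\cdot0.2009 .
\]
Lemma~\ref{lem:count} now gives the theorem.
\end{proof}

\section{The Clebsch extremum}
\label{sec:clebsch}

For Theorem~\ref{thm:balls} we take $\theta=12/5$ at every root and arrange for
each estimate to be tight on $\Cl$. Lemma~\ref{lem:regular} may increase $B(G)$,
so we no longer assume regularity. Write $\eps_x:=1-\delta_x$, and abbreviate
$\delta:=\delta_v$ and $\eps:=\eps_v$.

\subsection{Two polynomials}

The identity $J_0(r)=0.192\,r+0.48\,r^2-9r(r+\frac2{15})(r-\frac25)^2$ shows that
Lemma~\ref{lem:pair}(ii) applies with $\alpha=0.192$ and $\beta=0.48$. Combine
parts (i) and (ii) with weights $\frac14$ and $\frac34$. The coefficient of $S$
becomes $6.39<6.4$, so
\begin{equation}
\label{eq:J-ball}
6.4\,R+\langle J\rangle\le\langle h(r)\rangle,
\qquad
h(r):=0.144\,r+6.76\,r^2+1.5\,r^3-2.25\,r^4 .
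\end{equation}
Note that $h(r)\ge6r^2$ on $[0,1]$. Define
\[
f(r):=(1-r)h(r)-9.888\,r^2+8.88\,r^3+3r(1-r)^2(r-0.4)^2-0.144\,\psi(r).
\]

\begin{lemma}
\label{lem:f}
On $[0,1]$ we have $f(r)\le0.256-1.408\,r$, with equality only for
$r\in\{2/5,1\}$.
\end{lemma}

\begin{proof}
Expansion gives
\[
0.256-1.408\,r-f(r)=(r-0.4)^2w(r)+0.144\,\psi(r),
\]
where $w(r):=1.6-4.7\,r+7.95\,r^2-5.25\,r^3$. The quadratic $w'$ has no real
root, so $w$ is decreasing. As $w(5/6)>0$, this settles $r\le5/6$. It also
settles those $r>5/6$ with $w(r)\ge0$. If $w(r)<0$, the right side is at least
\[
0.36\bigl(w(r)+0.4(6r-5)\bigr)=0.36\,(1-r)(5.25\,r^2-2.7\,r-0.4),
\]
and the last factor is positive for $r\ge5/6$.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
By the Cauchy--Schwarz inequality, $\ell^2\le\int_{a\sim v}\ell_a^2$. So
Theorem~\ref{thm:krein} and~\eqref{eq:J-ball} give
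\begin{equation}
\label{eq:start}
6.4\,\E R\le\E\Bigl[\langle h(r)\rangle+5.76\,q
+\int_{a\sim v}\bigl(6\ell_aq_a-11.4\,\ell_a^2\bigr)-0.36\,\sigma^2\Bigr].
\end{equation}
By~\eqref{eq:marginals} and the symmetry of $k(v,x)$,
\[
\E\langle h(r)\rangle=\E\Bigl[\int_x(1-k_x)h(k_x)-\eps\int_xh(k_x)\Bigr]
\le\E\Bigl[\int_x(1-k_x)h(k_x)-6\eps\ell\Bigr].
\]
Put $\xi_a:=q_a-1.4\,\ell_a+0.4$ and $\zeta_a:=q_a-2.4\,\ell_a+0.92$. Then
\[
6\ell_aq_a-11.4\,\ell_a^2
=2.0592-9.888\,\ell_a+3.12\,q_a+3\xi_a^2-3\zeta_a^2 .
\]
We have $\xi_a=\int_{x\sim a}(k_x-1)(k_x-0.4)+0.4\,\eps_a$, which is an average
with total weight $\delta_a+\eps_a=1$. Jensen's inequality
and~\eqref{eq:marginals} therefore give
\[
3\int_{a\sim v}\xi_a^2\le3\int_xk_x(1-k_x)^2(k_x-0.4)^2+0.48\int_{a\sim v}\eps_a .
\]
From $-3\zeta_a^2\le\frac13\eps^2-2\eps\zeta_a$ and $q_a\ge0$ we get
\[
-3\int_{a\sim v}\zeta_a^2\le\tfrac13\delta\eps^2-1.84\,\delta\eps+4.8\,\eps\ell .
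\]
Moreover $\E\int_{a\sim v}\eps_a=\E[\delta\eps]$ and
$-0.36\,\sigma^2=0.0144-0.144\,\sigma-0.36(\sigma-\frac15)^2$. Substituting all
of this in~\eqref{eq:start} and discarding $-1.2\,\eps\ell$, we obtain
\[
6.4\,\E R\le\E\Bigl[\int_xf(k_x)+0.0144+2.0592\,\delta-1.36\,\delta\eps
+\tfrac13\delta\eps^2-0.36\bigl(\sigma-\tfrac15\bigr)^2\Bigr].
\]

As $f(0)=0$, only the vertices with $k_x>0$ contribute to the integral. They lie
within distance two of $v$ and outside $N(v)$. Also
$\E\int_xk_x=\E\delta^2$. Hence Lemma~\ref{lem:f} gives
\[
\E\int_xf(k_x)\le0.256\,\frac{B(G)}{\Delta}-\E\bigl[0.256\,\delta+1.408\,\delta^2\bigr].
\]
The terms involving only $\delta$ and $\eps$, together with the constant, add up
to
\[
0.4096-0.3472\,\eps-0.048\,\eps^2+\tfrac13\delta\eps^2\le0.4096-\tfrac14\eps,
\]
where we used $\delta\eps\le1/4$. Thus
\[
6.4\,\E R\le0.4096+0.256\,\frac{B(G)}\Delta
-\E\Bigl[\tfrac14\eps+0.36\bigl(\sigma-\tfrac15\bigr)^2\Bigr].
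\]
By Lemma~\ref{lem:count} this implies the stated bound.

Suppose that equality holds. Then $G$ is regular, and at every root $\sigma=1/5$
and all $k_x$ lie in $\{0,2/5,1\}$. So each neighbourhood is shared by exactly
$\Delta/5$ vertices. It follows that $G$ is the balanced blowup of a $5$-regular
triangle-free graph $H$ in which distinct vertices have $0$ or $2$ common
neighbours. Balls of radius two in $H$ have $1+5+10$ vertices, so
$B(G)=16\Delta/5$ and $\E R=24/125$. Since $\E R$ is invariant under balanced
blowup, $P(H)=12|H|$. By \cite[Theorem 1.5]{DHJKV}, a triangle-free graph of
maximum degree at most five with $12$ pentagons per vertex has all components
isomorphic to $\Cl$. Conversely, a disjoint union of $\Delta$-regular balanced
blowups of $\Cl$ has $B(G)=16\Delta/5$ and $P(G)=\frac{12}{625}|G|\Delta^4$.
\end{proof}

\subsection{Where the method stops: a heuristic}
\label{sec:plateau}

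Nothing in this subsection is used in the proofs. A triangle-free strongly
regular graph of degree $d$ and codegree $\mu$ has
$P(G)/(|G|d^4)=(d-1)\mu(d-\mu)/(10d^3)$. The Krein condition is tight along the
curve
\[
d=\rho(\rho^2+3\rho+1),\qquad \mu=\rho(\rho+1).
\]
The point $\rho=1$ is the Clebsch graph, with ratio $0.0192$. The point $\rho=2$
is the Higman--Sims graph, with ratio about $0.01893$. Between them the formal
ratio is larger, and it exceeds $0.02007$ at $\rho=4/3$. No graph has those
parameters, but Section~\ref{sec:krein} makes no use of their failure to be
integers. We therefore do not expect this argument to reach even $1/50$. For small degrees integrality is
available directly, and Appendix~\ref{app:small} exploits it. The full
conjecture appears to need a substitute that is insensitive to blowups.

\appendix

\section{Maximum degrees six, seven and eight}
\label{app:small}

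By Lemma~\ref{lem:regular} we may assume that $G$ is $d$-regular with
$d\in\{6,7,8\}$. We now use integer codegrees. Put $c(x,y):=|N(x)\cap N(y)|$ and
$c_x:=c(v,x)$, and let $\tau(X)$ be the number of common neighbours of a
three-element set $X$. At a root $v$, sums over $x$ and $y$ run over
$F\setminus\{v\}$. Then $\sum_yc_y=d(d-1)$, and $y$ has $d-c_y$ neighbours in
$F\setminus\{v\}$. Let $m_y$ be the number of these neighbours $x$ with $c_x=4$.

We follow the weight-function argument of \cite[Lemma 7.4]{DHJKV}, adding to it
one inequality that holds only on average over the roots.

\subsection{A second count of triples}

Set $u(c):=(c-3)_+$ for $c<d$ and $u(d):=d-5$, and let
\[
\gamma(c):=\frac32\binom c3+\frac{d-2}4\,c\,u(c).
\]

\begin{lemma}
\label{lem:integer}
For every function $\omega\colon\{0,\dots,d\}\to[0,1]$,
\[
\E\Biggl[\sum_y\omega(c_y)\Biggl(\sum_{x\sim y}\binom{c_x}2-\binom{d-c_y}2\Biggr)
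+\sum_{y:\,c_y=4}(m_y-1)\Biggr]\le\E\sum_y\gamma(c_y).
\]
\end{lemma}

\begin{proof}
Let $\varphi(\tau):=(\tau-1)_+$ for $\tau\ne4$, and $\varphi(4):=4$. Let $\Xi$ be
the sum of $\varphi(\tau(\{v,x,x'\}))$ over all ordered pairs $(v,y)$ of distinct
non-adjacent vertices and all two-element sets
$\{x,x'\}\subseteq N(y)\setminus N(v)$. We show that $\Xi/|G|$ lies between the
two sides.

\emph{Lower bound.} For every $\tau$ we have
$\varphi(\tau)\ge\omega(c_y)(\tau-1)+[\tau=4]$, where $[\,\cdot\,]$ is an
indicator. For fixed $(v,y)$, triangle-freeness gives
\[
\sum_{\{x,x'\}}\bigl(\tau(\{v,x,x'\})-1\bigr)
=\sum_{a\in N(v)\setminus N(y)}\binom{c(a,y)}2-\binom{d-c(v,y)}2 .
\]
Multiply by $\omega(c(v,y))$, sum over $(v,y)$, and exchange the names of $v$ and
$y$. This produces the first term of the lemma.

Next suppose that $c_y=c_x=c_{x'}=4$. Then $d=8$, and both $x$ and $x'$ are
adjacent to all four vertices of $N(v)\setminus N(y)$, so $\tau=4$. Hence each
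$y$ with $c_y=4$ contributes at least $\binom{m_y}2\ge m_y-1$ through the
indicator.

\emph{Upper bound.} Let $X$ be a three-element set with $\tau:=\tau(X)\ge2$ and
pair codegrees $c_1,c_2,c_3$. Its contribution to $\Xi$ is
$\varphi(\tau)\sum_i(c_i-\tau)$. We claim that
\begin{equation}
\label{eq:triple}
\varphi(\tau)\sum_{i=1}^3(c_i-\tau)\le3\binom\tau2+\frac\tau2\sum_{i=1}^3u(c_i).
\end{equation}
If every $c_i<d$, it suffices to check
$\varphi(\tau)(c-\tau)\le\frac\tau2(\tau+c-4)$ for $2\le\tau<c\le7$. For
$\tau=4$ this says $c\le8$, and otherwise it says $(\tau-2)(c-3\tau)\le0$. Both
are true.

If $c_1=d$, say, then $c_2=c_3=\tau$ and the left side of~\eqref{eq:triple} is
$\varphi(\tau)(d-\tau)$. For $\tau=2$ both sides equal $d-2$. For $\tau=3$ the
left side is at most $10$ and the right side at least $10.5$. For $\tau\ge4$ the
left side is at most $16$ and the right side at least $18$. This proves the
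claim.

Now sum~\eqref{eq:triple} over $X$. Counting copies of $K_{2,3}$ gives
$\sum_X\binom{\tau(X)}2=\sum_{\{x,x'\}}\binom{c(x,x')}3$. For a fixed pair we
have $\sum_{X\supset\{x,x'\}}\tau(X)=(d-2)\,c(x,x')$. Therefore
\[
\Xi\le\sum_{\{x,x'\}}2\gamma(c(x,x'))=|G|\cdot\E\sum_y\gamma(c_y). \qedhere
\]
\end{proof}

\subsection{The weights}

Let $a_0=a_1=0$, $a_2=0.25$ and $a_c=0.9$ for $c\ge3$. With $\alpha$ as in the
table below, put
\[
z(c):=\alpha c-0.9\,\gamma(c)-a_c\binom{d-c}2-0.9\,[c=4],
\qquad
W(c):=\frac{z(c)}{d-c}\quad(c<d).
\]
Then $W(0)=0$, and the other values, rounded down where necessary, are
\[
\begin{array}{c|c|ccccccc|c}
d&\alpha&W(1)&W(2)&W(3)&W(4)&W(5)&W(6)&W(7)&z(d)\\\hline
6&8.25&1.65&3.75&6.9&11.1&18.75&&&17.1\\
7&10.95&1.825&3.88&6.525&10.1&14.55&18.45&&13.65\\
8&14&2&4.04&6.33&9.725&13.43&15.9&12.95&4
\end{array}
\]

\begin{lemma}
\label{lem:weights}
If $0\le i\le j<d$ and $i+j\le d$, then
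\[
W(i)+W(j)\ge2ij-a_j\binom i2-a_i\binom j2-1.8\,[i=j=4].
\]
\end{lemma}

\begin{proof}
The right side is $0$ for $i=0$ and $2j$ for $i=1$. Its remaining values are
\[
\begin{array}{c|ccccccccc}
(i,j)&(2,2)&(2,3)&(2,4)&(2,5)&(2,6)&(3,3)&(3,4)&(3,5)&(4,4)\\\hline
&7.5&10.35&13.6&16.6&19.35&12.6&15.9&18.3&19.4
\end{array}
\]
Compare these with the table of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:count}, twice the number of pentagons through $v$ is the sum of
$2c_xc_y$ over the unordered edges $xy$ of $G[F]$. Apply
Lemma~\ref{lem:weights} to each edge. Since $z(d)\ge0$, the sum is at most
\[
\sum_yz(c_y)+\sum_ya_{c_y}\sum_{x\sim y}\binom{c_x}2+0.9\sum_{y:\,c_y=4}m_y .
\]
By the definition of $z$ and Lemma~\ref{lem:integer} with $\omega(c)=a_c/0.9$,
the average of this over the roots is at most $\alpha d(d-1)$. Hence
$10P(G)\le\alpha d(d-1)|G|$, which gives the three stated bounds. They are
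smaller than the values $24.8832$, $46.0992$ and $78.6432$ of
$\frac{12}{625}d^4$. For $\Delta(G)\le5$ the conjecture is
\cite[Theorem 1.6]{DHJKV}.
\end{proof}

\end{document}
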